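\documentclass[prd,eqsecnum,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Black rooms without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black room is a region of spacetime that no light ray leaves once it has entered. Siino argued that in spherical symmetry, under energy conditions, such a room encloses a black hole, a naked singularity or an inner universe. We study what remains true without symmetry.

We prove that in a globally hyperbolic spacetime, removing a black room does not change the homotopy type of the domain of outer communication, provided that this domain has infinite conformal lifetime. No field equation, energy condition or regularity of the room is assumed. Under this condition every room reaches a horizon, a singularity or another end, and no room surrounds a regular star or two black holes.

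The lifetime condition cannot be replaced by the absence of horizons. We construct a smooth, stationary, axisymmetric spacetime on $\RR^4$ without any horizon whose maximal black room is exactly the inside of a Schwarzschild photon sphere. We also show that, outside the horizons, the wall of a black room is always a timelike Lipschitz hypersurface, and that in the Kerr spacetime it is not a rays' surface.
\end{abstract}
\maketitle

\section{Introduction}

The images published by the Event Horizon Telescope show a bright ring around a dark centre \cite{EHT}. The ring depends on the emitting matter, whereas the darkness is expected to be a property of the geometry. What does perfect darkness tell us about the object that produces it?

In the Schwarzschild spacetime the darkness has a simple cause: a light ray that crosses the photon sphere inward never comes back. Siino \cite{Siino1} made this a definition. He called a region with this property a black room, and the largest such region the maximal black room (MBR). In Ref.~\cite{Siino2} he describes the boundary of the MBR as a rays' surface, which is a hypersurface ruled by null geodesics. He also argues that, in spherical symmetry and under energy conditions, it encloses a black hole, a naked singularity or an inner universe. The argument follows a radial ray towards the centre. Extensions to axial symmetry and to small perturbations are suggested there but not proved.

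The other results known to us on objects with photon spheres or light rings also need symmetry. They concern static spherical spacetimes \cite{CVE}, static vacuum exteriors \cite{CG}, or stationary axisymmetric stars \cite{CBH}.

The purpose of this article is to remove the symmetry. Our main result, Theorem~\ref{th:top}, says that the outside of a black room is homotopy equivalent to the whole domain of outer communication. It holds for dynamical spacetimes of any dimension at least three. Besides global hyperbolicity it needs one kinematical hypothesis, the lifetime condition of Definition~\ref{def:L}. It gives Siino's three alternatives, and it also determines the number and the topology of the components of a room. Theorem~\ref{th:ex} shows that the alternatives can fail without the hypothesis, even for a stationary axisymmetric object.

The model for Theorem~\ref{th:top} is the Riemannian theorem that a totally convex set carries the homotopy type of the ambient manifold \cite{CheegerGromoll,Bangert}. Our tool is Fermat's principle. Its Morse theory goes back to Uhlenbeck \cite{Uhlenbeck}, and Giannoni, Masiello and Piccione \cite{GMP} developed a curve shortening method for it in light-convex regions. Nothing is known in advance about the boundary of a black room, so we first derive the control that shortening requires from the definition alone.

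The second section gives the definitions. The third section studies the wall of a black room, in general and in the Kerr spacetime. The fourth section proves the topological theorem and constructs the horizonless example. The last section is a summary.

\section{causal concept of the black room}

Throughout, $(M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $n+1\geq3$. Cauchy surfaces are smooth and spacelike, and we use standard causality theory \cite{HE} freely. A spacetime with an initial hypersurface is included by taking $M$ to be the future of that hypersurface.

We fix an observer $\gamma$, that is, a smooth inextendible timelike curve, and an open neighbourhood $F$ of $\gamma$, the far zone. The domain of outer communication is
\begin{equation}
D=I^+(\gamma)\cap I^-(\gamma).
\end{equation}
It is open, connected and causally convex, and hence globally hyperbolic. Its boundary lies in the future and past horizons $\partial I^\mp(\gamma)$ of the observer.

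\begin{definition}[black room \cite{Siino1}]
A set is null-convex if it contains every null geodesic segment whose endpoints it contains. A black room is an open set $R\subset M$, disjoint from $F$, whose complement is null-convex.
\end{definition}

Thus no null geodesic leaves $R$ after entering it. Disjointness from $F$ replaces the spatial boundedness required in Ref.~\cite{Siino1}, and we allow disconnected rooms.

Intersections of null-convex sets are null-convex. So the union of all black rooms is a black room, and this is the MBR. It contains the black hole interior $M\setminus\overline{I^-(F)}$, because the closure of a past set is null-convex.

For a black room $R$ we write
\begin{equation}
C=\overline R\cap D,\qquad U=D\setminus\overline R,\qquad W=\partial U\cap D,
\end{equation}
and we call $W$ the wall. Note that $\gamma\subset U$.

\begin{lemma}\label{lem:basic}
The open sets $M\setminus\overline R$ and $U$ are null-convex. For each $x\in D\setminus\gamma$ there are future-directed null geodesics from $\gamma$ to $x$ and from $x$ to $\gamma$.
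\end{lemma}

\begin{proof}
Let $x$ lie on a null segment with ends in $M\setminus\overline R$. Every point near $x$ lies on a nearby null segment, which also has its ends in that open set. Such a point is not in $R$, so $x\notin\overline R$. The set $U$ is the intersection of $M\setminus\overline R$ with the null-convex set $D$.

Now let $x\in D\setminus\gamma$. The part of $\gamma$ in $J^-(x)$ is nonempty and closed, and it is bounded to the future because $\gamma$ crosses every Cauchy surface. Its last point is not in $I^-(x)$, and so is joined to $x$ by a null geodesic. The other geodesic is obtained by time reversal.
\end{proof}

\begin{definition}[rays' surface \cite{Siino2}]
A rays' surface is a smooth non-spacelike hypersurface whose extrinsic curvature satisfies $K(k,k)\le0$ for all tangent null vectors $k$, and which contains a null geodesic through each of its points.
\end{definition}

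Next we introduce the hypothesis of the main theorem. Let $V$ be a smooth future timelike vector field on $D$, tangent to $\gamma$, whose flow $\Phi_s$ exists for all $s\ge0$. It defines the conformally invariant Riemannian norm
\begin{equation}
\|w\|^2=\frac{g(w,w)}{|g(V,V)|}+2\,\frac{g(V,w)^2}{g(V,V)^2}.
\end{equation}
The vector $V+w$ is future timelike whenever $\|w\|\le1/2$. For a compact set $Q\subset D$ define the optical scale factor
\begin{equation}
\alpha_Q(s)=\max\{\|d\Phi_s w\| : w\in T_xD,\ x\in Q,\ \|w\|=1\}.
\end{equation}

\begin{definition}[infinite conformal lifetime]\label{def:L}
We say that $D$ satisfies condition (L) if, for one of the two time orientations, there is such a field $V$ with
\begin{equation}
\int_0^\infty\frac{ds}{\alpha_Q(s)}=\infty\qquad\text{for every compact }Q\subset D .
\end{equation}
\end{definition}

In an expanding Robertson--Walker universe this is the divergence of conformal time. It is a version of Uhlenbeck's growth condition \cite{Uhlenbeck}. It concerns only very late or only very early times, and it needs no uniformity near horizons. It holds in the following cases, where $\gamma$ is taken to be an orbit of $V$.
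\begin{itemize}
\item $V$ is a complete timelike conformal Killing field. Then $\alpha_Q=1$. This covers static stars and the Majumdar--Papapetrou black holes.
\item $D$ is stationary and axisymmetric, and $V=\partial_t+\omega\,\partial_\varphi$ is timelike for a smooth invariant function $\omega$. Up to an isometry, $d\Phi_sw=w+s\,d\omega(w)\,\partial_\varphi$, so $\alpha_Q=O(s)$. This covers the Kerr exterior, including its ergoregion.
\item The future of a Cauchy surface $\Sigma$ in $D$ is $[0,\infty)\times\Sigma$, with $g=-N^2dt^2+h_t$, and $N^{-2}h_t\le{\rm const}\,(1+t)^2h_0$ over each compact subset of $\Sigma$. With $V=\partial_t$ there, $\alpha_Q=O(s)$. No symmetry or convergence of the metric is needed.
\end{itemize}

\section{geometry of the wall}

\subsection{regularity of the wall}

The definition of a black room says nothing about its boundary. Inside $D$ a good deal of regularity is automatic. Condition (L) is not used in this section.

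\begin{theorem}\label{th:wall}
Every black room has the following properties.
\begin{enumerate}
\item[(a)] There are smooth future timelike vector fields $T_\pm$ on $D$, tangent to $\gamma$, such that $U$ is preserved by the forward flow of $T_+$ and by the backward flow of $T_-$.
\item[(b)] The wall is a Lipschitz hypersurface with $C$ on one side and $U$ on the other, and the same is true within every spacelike slice. Its tangent planes, where they exist, are timelike.
\item[(c)] Every point of $C$ lies on a null geodesic that is inextendible in $M$ and is contained in $\overline R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a covector $\nu$ at $y\in C$ an outer normal if $\nu=d\phi(y)$ for a smooth function $\phi$ whose restriction to $C$ has a local maximum at $y$. We use Bony's invariance principle \cite{Bony}: if a smooth vector field $X$ has $\nu(X)\le0$ for all outer normals, then its forward flow preserves $C$.

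To recall the reason, work in a chart. Let $\delta$ be the squared distance from a point $x$ of an orbit to $C$, and let $y\in C$ be a nearest point. Then $x-y$ is an outer normal at $y$. The upper right derivative of $\delta$ along the orbit is therefore at most $2(x-y)\cdot(X(x)-X(y))\le{\rm const}\,\delta$, and Gronwall's inequality applies.

(a) Let $x\in C$, and let $k_x$ be the tangent at $x$ of a null geodesic coming from $\gamma$. Since $U$ is open, $k_x$ has a neighbourhood $\mathcal O$ in the bundle of null vectors such that every geodesic with tangent in $\mathcal O$ has passed through $U$. If such a geodesic is at a point $y\in C$, null-convexity keeps it in $\overline R$ from then on. Hence
\begin{equation}\label{eq:normal}
\nu(k)\le0\quad\text{for all outer normals }\nu\text{ at }y\text{ and all }k\in\mathcal O\text{ at }y .
\end{equation}
Because $n\ge2$, an open piece of the null cone spans the tangent space. So on a neighbourhood of $x$ disjoint from $\gamma$ we can choose a smooth frame of null fields $k_0,\dots,k_n$ with values in $\mathcal O$. Their sum is future timelike and satisfies the inequality (\ref{eq:normal}).

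On $U$ choose any future timelike field tangent to $\gamma$. Glue all these fields by a partition of unity to obtain $T_-$. The inequality survives convex combinations, so the forward flow of $T_-$ preserves $C$. Equivalently, its backward flow preserves $U$. Time reversal gives $T_+$.

(b) Work in a small chart around $x\in W$. Call a constant vector $w$ admissible if $\nu(w)\le0$ for all outer normals in the chart. The admissible vectors form a convex cone. Vectors near $w_0=\sum_ik_i(x)$ are positive combinations of the $k_i(y)$ for all $y$ near $x$. So the future timelike vector $w_0$ is interior to the cone. By time reversal, so is a past timelike vector $w_1$.

By Bony's principle, short translations along admissible vectors preserve $C$ near $x$. Thus $0$ is not interior to the cone, since $x$ is a boundary point. Moreover, in the direction of any interior vector of the cone, $C$ is locally the epigraph of a Lipschitz function.

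Given a spacelike slice through $x$, choose the chart so that the slice is a hyperplane. The segment from $w_0$ to $w_1$ contains an interior vector tangent to it, which gives the statement within the slice. Finally, a tangent plane of $W$ separates the future timelike vectors $w_0$ and $-w_1$, and so contains a timelike vector.

(c) The null directions at $x\in C$ form a connected sphere $S^{n-1}$. Let $S^+$ and $S^-$ be the sets of directions whose geodesics meet $M\setminus\overline R$ to the future and to the past of $x$, respectively. These sets are open. By Lemma~\ref{lem:basic} they are nonempty and disjoint. So some direction lies in neither.
\end{proof}

The connectedness argument in (c) is the one used in Ref.~\cite{Siino1} to find neutral null geodesics.

\subsection{the wall in the Kerr spacetime}

Theorem~\ref{th:wall}(c) gives a null geodesic in $\overline R$ through each point of the wall. Refs.~\cite{Siino1,Siino2} assert more for the MBR, namely that the geodesic can be taken in the wall itself, and the instability analysis of Ref.~\cite{Siino2} starts from this. We show that it fails for a rotating black hole. The obstruction is a null analogue of the one found by Lytchak and Petrunin for geodesics in the boundary of a convex set \cite{LP}.

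\begin{proposition}\label{pr:kerr}
Let $M=D$ be the exterior $r>r_+$ of a Kerr black hole with $0<|a|<m$, and let $F=\{r>r_F\}$ with $r_F$ large. Every timelike rays' surface in $M$ lies in the equatorial plane. There are nonempty black rooms, and none of them has a rays' surface as its wall. In particular the MBR does not.
\end{proposition}

\begin{proof}
Put $u=\cos\theta$, $\zeta=r-iau$ and $\Delta=r^2-2mr+a^2$. In a suitable parameter, null geodesics satisfy \cite{Carter}
\begin{align}
r'^2&=\mathcal R(r)=P^2-\mathcal K\Delta,\qquad P=E(r^2+a^2)-aL,\\
u'^2&=\mathcal U(u)=(1-u^2)\mathcal K-\big(aE(1-u^2)-L\big)^2 .
\end{align}
Here $\mathcal K\geq0$, with equality exactly for principal null geodesics.

Let $S$ be a timelike rays' surface with unit normal $\nu$. Let $\lambda\subset S$ be a null geodesic with affine tangent $k$. Let $e$ be a unit vector tangent to $S$, orthogonal to $k$ and parallel in $S$ along $\lambda$.

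The function $K(k,k)$ on the null vectors of $S$ attains its maximum, zero, along $\lambda$. Varying the null direction gives $K(k,e)=0$, so $e$ and $\nu$ are parallel in $M$ modulo $k$. Differentiating this identity along $\lambda$ gives $(\nabla_kK)(e,k)=0$. Varying the base point, with $k$ parallel transported in $S$, gives $(\nabla_eK)(k,k)=0$. The Codazzi equation now yields
\begin{equation}
{\rm Rm}(k,e,k,\nu)=0 .
\end{equation}
So the Weyl scalar $\Psi_0={\rm Rm}(k,\mu,k,\mu)$, with $\mu=(e\pm i\nu)/\sqrt2$, is real along $\lambda$.

The Weyl spinor of the Kerr metric is a nonzero constant times $\zeta^{-5}\kappa_{(AB}\kappa_{CD)}$, where $\kappa_{AB}$ is the Killing spinor. The contraction $\kappa_{AB}\eta^A\eta^B$ with a parallel tangent spinor $\eta^A$ is constant along a null geodesic \cite{WP}. Hence $\Psi_0$ is a constant times $\zeta^{-5}$, and the constant vanishes only if $\lambda$ is principal.

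Suppose that $\lambda$ is neither principal nor equatorial. Then $\mathcal K>0$ and $\arg\zeta$ is constant, so $u=br$ with a constant $b\ne0$. There are two cases.
\begin{itemize}
\item If $r$ is not constant, then $b^2\mathcal R(r)=\mathcal U(br)$ as polynomials. The right side is even, while the left side has the odd part $2b^2m\mathcal Kr\neq0$.
\item If $r$ is constant, so is $\theta$. Geodesics along the axis are principal, so $\sin\theta\neq0$. The conditions $\mathcal U=\mathcal U'=0$ give $L=-aE\sin^2\theta$ and $\mathcal K=4a^2E^2\sin^2\theta$. Then $\mathcal R=E^2(|\zeta|^4+8ma^2r\sin^2\theta)>0$, although $r'=0$.
\end{itemize}
Both cases are impossible.

Thus, at each point of $S$ off the equatorial plane, one of the two principal null fields is tangent to $S$. Tangency is a closed condition. So if there are such points, one field $\ell$ is tangent to $S$ on an open subset with $u\ne0$. There $K(\ell,\ell)=0$, and as above $g(\nabla_e\ell,\nu)=\pm K(\ell,e)=0$. The principal congruences are shear-free, so this component is their twist. But the twist is a nonzero multiple of $au/|\zeta|^2$. This contradiction proves the first statement.

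At a radial turning point we have $\mathcal K>0$ and $P^2=\mathcal K\Delta$. From $\mathcal U\ge0$ and $E|\zeta|^2=P-a(aE\sin^2\theta-L)$ we get $|E|r^2\le\sqrt{\mathcal K}\,(\sqrt\Delta+|a|)$. Therefore
\begin{equation}
r''=2ErP-\mathcal K(r-m)\le\mathcal K\left[\frac{2\sqrt\Delta\,(\sqrt\Delta+|a|)}{r}-(r-m)\right],
\end{equation}
which is negative for $r<r_++\epsilon$ if $\epsilon$ is small. No null geodesic has a minimum of $r$ in this region, so the region is a black room.

Finally, the wall of a nonempty room disconnects $M$. So it is not contained in the part $r\le r_F$ of the equatorial plane. It is timelike wherever it is smooth, by Theorem~\ref{th:wall}(b). By the first statement it is not a rays' surface.
\end{proof}

\section{black room and the object inside it}

We first recall the spherical case, which is the one treated in Ref.~\cite{Siino2}. It follows at once from Theorem~\ref{th:wall}(c), without an energy condition. Suppose that $M$ and $R$ are spherically symmetric and that $x\in C$ is a regular centre. One null geodesic through $x$ stays in $\overline R$, so by symmetry all of them do. This contradicts Lemma~\ref{lem:basic}. So the centre of the room is hidden behind a horizon, or else there is no regular centre.

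Without symmetry there is no distinguished ray to follow, and we use whole families of curves instead. The main result is the following.

\begin{theorem}\label{th:top}
Suppose that $D$ satisfies (L). For every black room $R$, the inclusion $D\setminus\overline R\hookrightarrow D$ is a homotopy equivalence. So is $\Sigma\setminus\overline R\hookrightarrow\Sigma$, for every Cauchy surface $\Sigma$ of $D$.
\end{theorem}

\subsection{families of signals can be pushed out of the room}

Let $\mathcal P$ be the space of continuous paths $\sigma:[0,1]\to D$ with $\sigma(0)\in U$ and $\sigma(1)\in\gamma$. The next statement does not need (L).

\begin{proposition}\label{pr:short}
Every continuous family of future timelike paths in $\mathcal P$, with compact parameter space, is homotopic in $\mathcal P$ to a family of paths contained in $U$.
\end{proposition}

\begin{proof}
\emph{Setting.} Take a Cauchy temporal function $t:D\to\RR$ \cite{BS}, and rescale $T_-$ so that $T_-t=1$. Its flow identifies $D$ with $\RR\times\Sigma$. The vertical lines are timelike, $\gamma$ is one of them, and moving down a vertical line preserves $U$. Let $\pi$ be the projection to $\Sigma$, and let $d$ be a complete Riemannian distance on $\Sigma$.

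Let $Z\subset U$ be the compact set of initial points of the family, and let $q\in\gamma$ be later than all its endpoints. Let $X$ be the set of continuous future causal or constant paths from $Z$ to $\gamma\cap J^-(q)$ along which $t$ is an affine function of the parameter. These paths lie in the compact set $Q=J^+(Z)\cap J^-(q)$ and are uniformly Lipschitz. The causal relation is closed, so $X$ is compact in the uniform topology. After reparametrization the given family lies in $X$. The arrival time $\tau(\sigma)=t(\sigma(1))$ is continuous on $X$.

\emph{The local step.} Since vertical lines are timelike, there is $\epsilon>0$ with the following property. For $x\in Q$ and $d(\pi x,z)\le\epsilon$, the line over $z$ meets $J^+(x)$, and its lowest point $e(x,z)$ in $J^+(x)$ satisfies
\[
t(e)-t(x)\le{\rm const}\,d(\pi x,z).
\]
The map $e$ is continuous, because the causal relation is closed and the chronological relation is open.

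As $e\notin I^+(x)$, any causal curve from $x$ to $e$ is a null geodesic or a point. For small $\epsilon$ such a curve stays in a convex normal neighbourhood. It is therefore unique, has diameter $O(\epsilon)$, and depends continuously on $(x,z)$.

\emph{The shortening map.} Choose $N$ so large that every $\sigma\in X$ moves a $d$-distance at most $\epsilon$ on parameter intervals of length $1/N$. Put
\begin{equation}
x_i=\sigma(i/N),\qquad y_0=x_0,\qquad y_{i+1}=e(y_i,\pi x_{i+1}).
\end{equation}
By induction $y_i$ lies on the vertical line of $x_i$, at or below $x_i$, and $y_i\in Q$. Let $\Psi_N\sigma\in X$ be the broken null geodesic through $y_0,\dots,y_N$, parametrized with $t$ affine. The map $\Psi_N:X\to X$ is continuous, and it has three further properties.

(i) It is homotopic to the identity in $\mathcal P$. Let $\hat\sigma$ be the same broken geodesic with its $i$th piece parametrized on $[i/N,(i+1)/N]$. Then $\pi\hat\sigma$ and $\pi\sigma$ are pointwise $O(\epsilon)$-close and have the same ends. Join them by short geodesics of $\Sigma$, and interpolate $t$ linearly. Next write $\hat\sigma=(\Psi_N\sigma)\circ\rho_\sigma$, and deform the monotone map $\rho_\sigma$ linearly to the identity. This deformation is continuous also where $\hat\sigma$ is constant, since the neighbouring paths are then uniformly close to a point.

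(ii) If $\sigma$ lies in $U$, so does $\Psi_N\sigma$. Indeed $y_i\in U$ because it lies at or below $x_i$, and the null segments lie in $U$ by null-convexity.

(iii) We have $\tau(\Psi_N\sigma)\le\tau(\sigma)$. Equality implies that $\Psi_N\sigma=\sigma$, and that $\sigma$ is constant or a null geodesic broken at most at the parameters $i/N$. Indeed, if $y_i$ is strictly below $x_i$, then $x_{i+1}\in I^+(y_i)$, so $y_{i+1}$ is strictly below $x_{i+1}$. Equality therefore forces $y_i=x_i$ for all $i$. Each piece of $\sigma$ is then the unique segment of the local step.

\emph{Iteration.} Put $\Psi=\Psi_{N+1}\circ\Psi_N$. The two partitions have no interior point in common. So $\tau(\Psi\sigma)=\tau(\sigma)$ implies that $\sigma$ is constant or an unbroken null geodesic. Its ends are in $U$, so it lies in $U$.

Let $X_U\subset X$ be the open set of paths contained in $U$. For any $\sigma\in X$ the sequence $\tau(\Psi^j\sigma)$ is nonincreasing and converges. Hence any limit point $\sigma_\infty$ of $\Psi^j\sigma$ satisfies $\tau(\Psi\sigma_\infty)=\tau(\sigma_\infty)$, and so belongs to $X_U$. Since $X_U$ is open, $\Psi^j\sigma\in X_U$ for some $j$.

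By (ii) the open sets $\Psi^{-j}(X_U)$ increase with $j$, and we have just seen that they cover the compact set $X$. Hence $\Psi^j(X)\subset X_U$ for a single $j$. Together with (i) this proves the proposition.
\end{proof}

\subsection{a black room reaches a horizon, a singularity or another end}

\begin{proof}[Proof of Theorem~\ref{th:top}]
The definitions are symmetric under time reversal, so we may assume that (L) holds to the future. Since $\gamma$ is contractible, $\mathcal P$ is homotopy equivalent to the homotopy fibre of $U\hookrightarrow D$. We show that every map $S^j\to\mathcal P$, $j\ge0$, is null-homotopic.

After a homotopy, the map is given by a smooth family of paths $\sigma_p(\lambda)$, with $p\in S^j$ and $\lambda\in[0,1]$. Let $Q$ be the union of these paths, and let $\Lambda>0$ bound $\|\dot\sigma_p\|$. By (L), the equation
\begin{equation}
\int_0^{s(\lambda)}\frac{ds}{\alpha_Q(s)}=2\Lambda\lambda
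\end{equation}
defines a $C^1$ function $s(\lambda)$ on all of $[0,1]$. The path $\tilde\sigma_p(\lambda)=\Phi_{s(\lambda)}(\sigma_p(\lambda))$ has velocity
\begin{equation}
\dot s\,V+d\Phi_s\dot\sigma_p=\dot s\,(V+w),\qquad \|w\|\le\frac{\Lambda\,\alpha_Q(s)}{2\Lambda\,\alpha_Q(s)}=\frac12 ,
\end{equation}
so it is future timelike. Scaling the function $s$ down to zero is a homotopy in $\mathcal P$ from $\tilde\sigma_p$ to $\sigma_p$. This is because $s(0)=0$ and the flow preserves $\gamma$.

Proposition~\ref{pr:short} now deforms the family into $U$. There we shrink each path to its final point, and then contract along $\gamma$. So $\mathcal P$ is weakly contractible. Thus $U\hookrightarrow D$ is a weak homotopy equivalence of manifolds, and hence a homotopy equivalence.

Let $\Sigma$ be a Cauchy surface of $D$. Move the points in the past of $\Sigma$ forward along $T_+$, and those in its future backward along $T_-$, until they reach $\Sigma$. This is a deformation retraction of $D$ onto $\Sigma$. By Theorem~\ref{th:wall}(a) it restricts to a deformation retraction of $U$ onto $U\cap\Sigma$. The second statement follows.
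\end{proof}

\begin{corollary}\label{co:tri}
Suppose that $D$ satisfies (L), and let $\Sigma$ be a Cauchy surface of $M$. Every connected component of $\overline R\cap\Sigma$ that meets $D$ either meets a horizon of $\gamma$ or is non-compact. In particular, if $M=D$ and $\Sigma\setminus F$ is compact, there is no nonempty black room.
\end{corollary}

\begin{proof}
Otherwise some component $C_0$ is a compact subset of $D$. A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighbourhoods. So there is a compact smooth domain $B\subset\Sigma\cap D$ with $C_0\subset{\rm int}\,B$ and $\partial B\subset U$.

By Theorem~\ref{th:wall}(c), a null geodesic $\lambda\subset C$, properly embedded in $D$, passes through a point of $C_0$. It misses $U$, so counting intersections with $\lambda$ defines a homomorphism $H_n(D,U;\mathbb Z_2)\to\mathbb Z_2$. It crosses $\Sigma$ exactly once, transversally, so this homomorphism takes the value $1$ on $[B]$. But $H_n(D,U;\mathbb Z_2)=0$ by Theorem~\ref{th:top}, a contradiction.

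In the last case we obtain $\overline R\cap\Sigma=\emptyset$. Every inextendible null geodesic meets $\Sigma$, so $R=\emptyset$ by Theorem~\ref{th:wall}(c).
\end{proof}

If $F$ covers the outer end of $\Sigma$, a non-compact component runs into a further end of $\Sigma$ inside the room. That end is a singularity if it is incomplete and an inner universe if it is complete. These are the alternatives of Ref.~\cite{Siino2}, now without symmetry or energy conditions. Theorem~\ref{th:top} also tells us how many holes a room contains.

\begin{corollary}\label{co:count}
Suppose that $D$ satisfies (L) and has a Cauchy surface $\Sigma\cong\RR^n\setminus\{p_1,\dots,p_k\}$, where the punctures represent black holes. Suppose that $\overline R\cap\Sigma$ is bounded in $\RR^n$. Then
\[
\widehat C=(\overline R\cap\Sigma)\cup\{p_1,\dots,p_k\}
\]
has exactly $k$ connected components. Each contains one puncture and has the \v Cech cohomology of a point. If $n=3$ and the punctures are interior to $\widehat C$, each component is bounded by a single $2$-sphere.
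\end{corollary}

\begin{proof}
The set $\widehat C$ is compact. By Theorem~\ref{th:top}, the inclusion $\RR^n\setminus\widehat C\hookrightarrow\RR^n\setminus\{p_i\}$ is a homotopy equivalence. Alexander duality is natural for inclusions, so the restriction $\check H^*(\widehat C)\to H^*(\{p_i\})$ is an isomorphism. This gives the first two assertions.

In the last case, Theorem~\ref{th:wall}(b) shows that each component is a compact $3$-manifold with boundary. It is acyclic, so by Lefschetz duality its boundary has the homology of $S^2$, and hence is $S^2$.
\end{proof}

For example, two Majumdar--Papapetrou black holes never share a component of a black room, however close together they are.

Ref.~\cite{Siino2} also asserts that when the formation of a black hole is part of the spacetime, the room reduces to the black hole. We can prove this for an arbitrary collapse from a static past.

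\begin{corollary}
Suppose that $M$ contains a static region $(-\infty,0)\times\Sigma_0$ whose slices are Cauchy surfaces. Suppose that in this region $\gamma$ is static and $F$ contains everything outside $(-\infty,0)\times Q_0$, with $Q_0$ compact. Then every black room is contained in the black hole region $M\setminus I^-(\gamma)$.
\end{corollary}

\begin{proof}
Here $I^+(\gamma)=M$, so $D=I^-(\gamma)$ is a past set. Condition (L) holds to the past, with $V$ equal to the static Killing field at early times. For $t$ sufficiently negative, $\{t\}\times Q_0\subset D$. By Corollary~\ref{co:tri}, $\overline R$ misses the Cauchy surface $\{t\}\times\Sigma_0$. Theorem~\ref{th:wall}(c) then gives $C=\emptyset$.
\end{proof}

\subsection{an exotic star with the black room of a black hole}

In spherical symmetry we did not need (L), and one might hope that in general the absence of horizons would be enough. It is not.

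\begin{theorem}\label{th:ex}
Let $m>0$ and $0<\epsilon<1$. There is a smooth, stationary, axisymmetric, globally hyperbolic metric on $M=\RR\times\RR^3$ with the following properties.
\begin{enumerate}
\item[(a)] Outside $\RR$ times a ball, it is the region $\varrho\ge(2+\epsilon)m$ of the Schwarzschild spacetime of mass $m$, where $\varrho$ is the areal radius.
\item[(b)] Every inextendible causal curve that stays in a bounded part of $\RR^3$ has all of $M$ as its chronological past and as its chronological future. In particular $D=M$ for a static observer $\gamma$, and there is no event horizon or white hole.
\item[(c)] For $F=\{\varrho>\varrho_F\}$ with $\varrho_F>3m$, the MBR is the whole region inside the photon sphere $\varrho=3m$.
\end{enumerate}
\end{theorem}

The metric has the form used for waves in a moving medium \cite{Unruh}, and the flow of the medium has a saddle at the centre. The function $G$ below is an escape function, of the kind used for hyperbolic flows in scattering theory \cite{GS}.

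\begin{proof}
\emph{The metric.} With $r=|x|$, let
\begin{equation}
g=\Omega(r)^2\left[-c(r)^2dt^2+|dx-v\,dt|^2\right],\qquad v=f(r)Ax,\qquad A={\rm diag}(1,1,-1).
\end{equation}
Choose smooth functions $0\le f\le2$ and $0\le\chi\le1$ such that
\[
f=2\ \ (r\le5),\qquad f=0\ \ (r\ge6),\qquad \chi=1\ \ (r\le4),\qquad\chi=0\ \ (r\ge5).
\]
Choose a smooth convex function $\psi$ with $\psi=0$ for $r\le2$ and $\psi'=1$ for $r\ge4$. Set
\begin{equation}
\beta=1+\max_r\left(r^2|f'|+(1+2r)|\chi'|\right),\qquad c=e^{\beta\psi}\quad\text{for }r\le6 .
\end{equation}
On this range $c\ge1$ is convex and nondecreasing, and $(c/r)'>0$ at $r=6$.

For $r\ge7$ we use the Schwarzschild metric in isotropic coordinates, with time $c_\infty t$:
\begin{equation}
\Omega=\Big(1+\frac m{2r}\Big)^2,\qquad \varrho=r\Omega,\qquad \frac cr=c_\infty\frac{\sqrt{1-2m/\varrho}}{\varrho}.
\end{equation}
We fix $m<14$ by requiring $\varrho(7)=(2+\epsilon)m$. Any other mass is obtained by a constant rescaling of $g$. Let $r_*>7$ be the value of $r$ at $\varrho=3m$. Then $(c/r)'>0$ on $[7,r_*)$.

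Take $c_\infty$ so large that $c(7)/7>c(6)/6$, and interpolate $c$ smoothly on $[6,7]$ with $(c/r)'>0$. Extend $\Omega$ to a smooth positive function that is constant near $r=0$. This gives (a).

The metric is invariant under time translations and under rotations about the third axis. The gradient of $t$ is timelike, and causal curves have bounded coordinate speed, $|\dot x|\le c+|v|$. So the slices $t={\rm const}$ are Cauchy surfaces.

\emph{No horizons.} Since $c\ge1$ everywhere, the curves $\dot x=v+e/2$ are timelike for every constant unit vector $e$. Start at a point $x(0)$ with $r<7$.

Take $e$ in the plane of the first two axes, with $e\cdot x(0)\ge0$. Then $\frac{d}{dt}(e\cdot x)=f\,e\cdot x+\frac12\geq\frac12$ for $t\geq0$, so the curve reaches $r=7$ within time $14$.

Take instead $e$ along the third axis, with $e\cdot x(0)\le0$. Then $\frac{d}{dt}(e\cdot x)=-f\,e\cdot x+\frac12\geq\frac12$ for $t\le0$, so the curve came from $r=7$ within time $14$.

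The region $r\ge7$ is static and connected. Hence any position in a bounded set can signal to any other within a uniformly bounded time. This proves (b).

\emph{A monotone quantity.} Future null geodesics, parametrized by $t$, are the trajectories with $\xi\neq0$ of the Hamiltonian $H=c\,|\xi|+v\cdot\xi$, where $\xi$ is the spatial momentum. Define
\begin{equation}
G=x\cdot\xi+\chi(r)\,q(\xi),\qquad q(\xi)=\frac{\xi\cdot A\xi}{|\xi|}.
\end{equation}
Hamilton's equations give
\begin{equation}\label{eq:dil}
\frac{d}{dt}(x\cdot\xi)=(c-rc')\,|\xi|-rf'\,Ax\cdot\xi .
\end{equation}
Put $b=q/|\xi|\in[-1,1]$. Then $\nabla q=(2A\xi-b\,\xi)/|\xi|$, and since $A^2=1$,
\begin{equation}
|\nabla q|^2=4-3b^2\le4,\qquad \nabla q\cdot A\xi=(2-b^2)\,|\xi|\ge|\xi| .
\end{equation}
On the support of $\chi$ we have $f=2$, and so $\dot\xi=-|\xi|\nabla c-2A\xi$. It follows that $\dot q\le2(c'-1)|\xi|$ and $|\dot r|\le c+2r$ there. Combining these estimates, for $r\le6$,
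\begin{equation}\label{eq:G}
\frac{\dot G}{|\xi|}\le c-rc'+r^2|f'|+2\chi\,(c'-1)+|\chi'|\,(c+2r).
\end{equation}
We consider three ranges of $r$.
\begin{itemize}
\item For $r\le4$, the right side of (\ref{eq:G}) is $c-(r-2)c'-2$. This equals $-1$ for $r\le2$, and its derivative is $-(r-2)c''\le0$ for $r\ge2$. So it is at most $-1$.
\item For $4\le r\le6$, we have $c'=\beta c$ and $c\ge1$. The right side is at most $\beta c-2c'=-\beta c$.
\item For $6\le r<r_*$, we have $G=x\cdot\xi$. Equation (\ref{eq:dil}) gives $\dot G=-r^2(c/r)'|\xi|<0$.
\end{itemize}
Thus $G$ decreases strictly along every light ray in $r<r_*$.

\emph{The room.} On $r=r_*$ the sign of $G=x\cdot\xi$ is the sign of $\dot r$. A ray that entered $\{r<r_*\}$ and later left it would have $G\le0$ on entering and $G\ge0$ on leaving. This is impossible, so $\{r<r_*\}$ is a black room.

Every point with $\varrho>3m$ is the periastron of a Schwarzschild null geodesic with both ends in $F$, and so lies in no black room. Black rooms are open, so they also miss $\varrho=3m$. This proves (c).
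\end{proof}

The object absorbs nothing, and its Cauchy surfaces are mutually isometric copies of $\RR^3$. By Corollary~\ref{co:tri} it violates (L) for every choice of $V$.

The example is not null geodesically complete. The trajectory $x=(0,0,\frac12)$, $\xi=(0,0,e^{2t})$ has finite affine length to the future, because it is blueshifted exponentially. We also make no claim about energy conditions.

The example shows that the alternatives of an event horizon, a naked singularity or an inner universe do not extend to axial symmetry on causal grounds alone, as was suggested in Ref.~\cite{Siino2}. The incompleteness that appears as a step in that argument is present here, but none of the three objects accompanies it.

\section{summary}

We have studied black rooms without assuming symmetry. Inside the domain of outer communication the wall of a room is a timelike Lipschitz hypersurface, and the closed room is a union of null geodesics that never leave it. These geodesics need not lie in the wall, and in the Kerr spacetime the wall is not a rays' surface.

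When the domain of outer communication has infinite conformal lifetime, a black room adds no topology to it. Each component then reaches a horizon, a singularity or another end, and two black holes cannot share a component. Without that condition, a smooth stationary object with no horizon can have exactly the maximal black room of a Schwarzschild black hole.

We have not determined whether an energy condition could replace (L). This would matter for a merger evolved from an initial hypersurface, where (L) need not hold in either time direction.

\end{document}
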